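\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Lm}{\Lambda}
\newcommand{\lm}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{sas}[thm]{Standing Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Higher rank graph algebras as corners of Ruelle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumjian and Pask proved that the stable Ruelle algebra $R_s$ of an
irreducible $k$-graph $\Lm$ with finitely many vertices is strongly Morita
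equivalent to $C^*(\Lm)$. We give an elementary proof, by writing down a
Cuntz--Krieger family which generates a full corner of $R_s$. The same
corner identifies the stable algebra with the AF core of $C^*(\Lm)$ up to
strong Morita equivalence. If $\Lm$ has infinitely many infinite paths, we
obtain an isomorphism $R_s \cong C^*(\Lm) \otimes \K$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Two points of a shift of finite type are stably equivalent when their
coordinates agree from some place onwards. Ruelle and Putnam attached a
$C^*$-algebra to this relation, and to its analogue in any Smale space
(see \cite{ru,pt}). The crossed product of that algebra by the shift is
the stable Ruelle algebra. For an irreducible shift of finite type it is
strongly Morita equivalent to a Cuntz--Krieger algebra (cf.\
\cite[Theorem 3.8]{ck}, \cite[Proposition 3.7]{kps} and \cite{pts}).

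In \cite{kp2} Kumjian and Pask carried this theory over to the higher rank
graphs of \cite{kp1}. The two-sided paths in a $k$-graph $\Lm$ carry an
action of $\Z^k$, from which they built a stable algebra $S$ and a Ruelle
algebra $R_s = S \times_\beta \Z^k$. Their main results
\cite[Theorems 5.3 and 5.6]{kp2} say that $S$ and $R_s$ are strongly Morita
equivalent to the core $C^*(\Lm)^\alpha$ and to $C^*(\Lm)$ respectively.
Their proof, the only one we know for general $k$, realises all four
algebras as groupoid $C^*$-algebras and constructs two equivalences of
groupoids. It then applies the theorem of Muhly, Renault and Williams
\cite[Theorem 2.8]{mrw}, which in turn rests on Renault's disintegration
theorem.

We show that a short computation with characteristic functions suffices.
Let $P \in S$ be the kernel which averages over the past of a path. Each
$\lm \in \Lm$ gives a partial isometry $T_\lm \in R_s$, which appends $\lm$
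to the past and then shifts it into the future. The $T_\lm$ satisfy the
Cuntz--Krieger relations, and they generate $PR_sP$ because a positive
shift of $P$ is a linear combination of them. The argument needs neither
the equivalence theorem nor groupoid models for $C^*(\Lm)$ and $R_s$.

The idea of finding such an algebra as a full corner in the crossed product
of an AF algebra goes back to Cuntz \cite{c} and to Cuntz and Krieger
\cite{ck}; see \cite{l} for a general form. Characteristic functions of
pairs of cylinders are the usual matrix units for shifts of finite type
(see \cite[\S 3]{kip}), and our injectivity argument is the usual proof of
the gauge-invariant uniqueness theorem \cite[Theorem 3.4]{kp1}. What we add
is that, once suitably normalised, these functions give the whole of the
theorem of Kumjian and Pask directly, in every rank.

The paper is arranged as follows. Section \ref{prelim} fixes notation for
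$k$-graphs and their $C^*$-algebras. Section \ref{zkactions} describes the
two-sided path space and the cylinder sets of the stable groupoid $G_s$. In
section \ref{ruelle} we recall the construction of $S$ and $R_s$ and work
out the rules obeyed by the matrix units. Section \ref{morita} contains the
main result, Theorem \ref{main}. If $\Lm$ is irreducible and has finitely
many vertices, then $P$ is full in both $S$ and $R_s$, and
\begin{itemize}
\item[(i)] $PSP \cong C^*(\Lm)^\alpha$, so $S$ is strongly Morita
equivalent to $C^*(\Lm)^\alpha$;
\item[(ii)] $PR_sP \cong C^*(\Lm)$, so $R_s$ is strongly Morita equivalent
to $C^*(\Lm)$.
\end{itemize}
We then show that $R_s \cong C^*(\Lm) \otimes \K$ whenever the path space is
infinite, and recover the structural consequences drawn in \cite{kp2}. In
particular, $R_s$ is simple, stable and purely infinite when $\Lm$ is
aperiodic. The theorems in \cite{kp2} also contain assertions about
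groupoids. These play no part in our proof, but for completeness we verify
them in section \ref{groupoids}. No result of \cite{kp2} is assumed.

\section{Preliminaries}\label{prelim}

This section recalls what we need from \cite{kp1}. We give $\Z^k$ the
coordinatewise order, and write $\one = (1,\ldots,1)$ and
$z^n = \prod_i z_i^{n_i}$. The compact operators on a separable
infinite-dimensional Hilbert space are denoted by $\K$.

\begin{df}
A $k$-graph is a countable category $\Lm$ with a functor
$d : \Lm \to \N^k$ such that, whenever $d(\lm) = p+q$, there is exactly one
factorisation $\lm = \lm'\lm''$ with $d(\lm') = p$ and $d(\lm'') = q$.
\end{df}

Put $\Lm^p = d^{-1}(p)$ and identify $\Lm^0$ with the set of objects, or
vertices. We write $v\Lm^p$ and $\Lm^p v$ for the sets of paths of degree
$p$ with range $v$ and with source $v$ respectively. We call $\Lm$
\emph{irreducible} if for all vertices $v,w$ there is a nonzero $p$ with
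$v\Lm^p w \neq \varnothing$. It is \emph{primitive} if one $p$ serves for
all $v,w$. As in \cite{kp2}, the following is in force throughout.

\begin{sas}\label{star}
The sets $v\Lm^p$ and $\Lm^p v$ are finite and nonempty for all
$v \in \Lm^0$ and $p \in \N^k$.
\end{sas}

The $C^*$-algebra $C^*(\Lm)$ is universal for elements $s_\lm$,
$\lm \in \Lm$, such that the $s_v$, $v \in \Lm^0$, are mutually orthogonal
projections and
\begin{equation}\label{ck}
s_\lm^* s_\lm = s_{s(\lm)}, \qquad
s_v = \sum_{\lm \in v\Lm^p} s_\lm s_\lm^*, \qquad
s_\lm s_\nu = s_{\lm\nu} \ \text{ if } s(\lm) = r(\nu).
\end{equation}
The gauge action of $\T^k$ is given by $\alpha_z(s_\lm) = z^{d(\lm)}s_\lm$.
Suppose that $\Lm^0$ is finite. Then $\sum_v s_v = 1$, and the
$s_\lm s_\nu^*$ with $\lm,\nu \in \Lm^p$ and $s(\lm) = s(\nu)$ are matrix
units for a finite-dimensional algebra $\F_p$, with one summand for each
vertex. The $\F_p$ increase with $p$, and their union is dense in the
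fixed-point algebra $C^*(\Lm)^\alpha$ (see \cite[Lemmas 3.2, 3.3]{kp1}).

A projection $P$ in a $C^*$-algebra $A$ is \emph{full} if it lies in no
proper closed ideal. In that case $AP$ is an $A$--$PAP$ imprimitivity
bimodule, so $A$ and $PAP$ are strongly Morita equivalent.

\section{$\Z^k$ actions}\label{zkactions}

Here we recall the shift and the stable relation from \cite[\S 3]{kp2}, and
record how the cylinder sets of that relation subdivide.

Let $\Delta = \{(m,n) \in \Z^k \times \Z^k : m \le n\}$, a $k$-graph with
$(\ell,m)(m,n) = (\ell,n)$ and $d(m,n) = n-m$. Let $\Omega$ be the subgraph
on which $m \ge 0$. The path spaces $\Lm^\Delta$ and $\Lm^\Omega$ consist of
the degree-preserving functors from $\Delta$ and $\Omega$ to $\Lm$. We write
$x(m)$ for the vertex $x(m,m)$. The sets $\{x : x(m,n) = \lm\}$ with
$d(\lm) = n-m$ are nonempty, and they form a basis of compact open sets.
The shift
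$$
(\sg^n x)(\ell,m) = x(\ell+n,m+n)
$$
is an action of $\Z^k$ on $\Lm^\Delta$ by homeomorphisms, and of $\N^k$ on
$\Lm^\Omega$ by surjective local homeomorphisms. By unique factorisation, a
two-sided path amounts to a past $(x(m,0))_{m \le 0}$ and a future
$\pi(x) = x|_\Omega$, subject only to their meeting at the same vertex
$x(0)$ (cf.\ \cite[Remarks 2.2]{kp1}).

For $m \in \Z^k$ write $x \sim_m y$ if $x(m,n) = y(m,n)$ for all $n \ge m$.
Unique factorisation gives, for $p \in \N^k$,
\begin{equation}\label{tails}
x \sim_m y \iff x \sim_{m+p} y \ \text{ and } \ x(m,m+p) = y(m,m+p).
\end{equation}
Thus the closed subset $G_{s,m} = \{(x,y) : x \sim_m y\}$ of
$\Lm^\Delta \times \Lm^\Delta$ is open in $G_{s,m+p}$. The \emph{stable
groupoid} is the equivalence relation $G_s = \bigcup_m G_{s,m}$ with the
inductive limit topology.

For $m \in \Z^k$ and $\lm,\nu \in \Lm$ with $s(\lm) = s(\nu)$, set
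$$
B_m(\lm,\nu) = \{(x,y) \in G_{s,m} :
x(m-d(\lm),m) = \lm,\ y(m-d(\nu),m) = \nu\}.
$$
The degrees of $\lm$ and $\nu$ may differ; whenever we use this notation
their sources are understood to agree. These sets are nonempty, compact and
open. For $p \in \N^k$ we may subdivide them on the right, using
(\ref{tails}), or on the left:
\begin{equation}\label{split}
B_m(\lm,\nu) = \coprod_{\eta \in s(\lm)\Lm^p} B_{m+p}(\lm\eta,\nu\eta)
= \coprod_{\xi \in \Lm^p r(\lm)} B_m(\xi\lm,\nu).
\end{equation}

\begin{lem}\label{approx}
Let $\Lm^0$ be finite. Each $f \in C_c(G_s)$ is supported in some
$G_{s,m}$. It is a uniform limit of functions, also supported in $G_{s,m}$,
which are linear combinations of the $\chi_{B_p(\lm,\nu)}$ with
$p \in \N^k$ and $\lm,\nu \in \Lm^{2p}$.
\end{lem}

\begin{proof}
The $G_{s,m}$ form a directed open cover of $G_s$, which gives the first
claim. Let $p = j\one$ with $-p \le m \le p$. The sets $B_p(\lm,\nu)$,
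$\lm,\nu \in \Lm^{2p}$, partition $G_{s,p}$ according to the values of
$x(-p,p)$ and $y(-p,p)$. By (\ref{tails}), $G_{s,m}$ is a union of some of
them. As $f$ is uniformly continuous on the compact set $G_{s,m}$, its
greatest oscillation on these sets tends to $0$ as $j \to \infty$.
\end{proof}

\section{Ruelle algebras}\label{ruelle}

In this section and the next, $\Lm$ is irreducible and $\Lm^0$ is finite.
We first recall the definitions of $S$ and $R_s$ from \cite[\S 4]{kp2}, and
then introduce the matrix units.

The matrices $M_p(w,v) = |w\Lm^p v|$ satisfy $M_pM_q = M_{p+q}$, and some
finite sum $M$ of them has strictly positive entries. By the
Perron--Frobenius theorem, the leading left eigenspace of $M$ is spanned by
a strictly positive vector $a$. Each $M_p$ commutes with $M$ and has no
zero column. Hence there is $t \in (0,\infty)^k$ with $aM_p = t^pa$ for all
$p$; that is,
\begin{equation}\label{pf}
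\sum_{\xi \in \Lm^p v} a(r(\xi)) = t^p a(v).
\end{equation}

Let $\mu^x$ be the measure on the stable class of $x$ which gives the
$\sim_n$-class of each of its points $y$ the mass $t^n a(y(n))$. This
class splits into $\sim_{n-p}$-classes indexed by $\Lm^p y(n)$, so the
prescription is additive by (\ref{pf}). Such classes form a basis of
compact open sets, so $\mu^x$ is a Radon measure of full support. It
depends only on the stable class of $x$. If $x(m) = s(\nu)$, then
\begin{equation}\label{mass}
\mu^x\{y : y \sim_m x,\ y(m-d(\nu),m) = \nu\}
= t^{m-d(\nu)}a(r(\nu)) =: \omega_m(\nu),
\end{equation}
since this set is a $\sim_{m-d(\nu)}$-class. By (\ref{mass}) and Lemma
\ref{approx}, $x \mapsto \int f(x,y)\,d\mu^x(y)$ is continuous for
$f \in C_c(G_s)$. So the $\mu^x$ form a Haar system, which is the one used
in \cite{kp2}.

The \emph{stable algebra} $S = C^*(G_s)$ is the completion of $C_c(G_s)$,
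with operations
$$
(fg)(x,x') = \int f(x,y)g(y,x')\,d\mu^x(y), \qquad
f^*(x,y) = \overline{f(y,x)},
$$
in the largest $C^*$-norm dominated by the $I$-norm (see \cite{rn}). All
that we use about this norm is that
\begin{equation}\label{norm}
\|f\| \le \|f\|_I \le t^m (\max a)\, \|f\|_\infty
\quad \text{if $f$ is supported in } G_{s,m}.
\end{equation}
The map $\sg^n$ multiplies measures by $t^{-n}$, so
$$
\beta^n(f)(x,y) = t^n f(\sg^{-n}x,\sg^{-n}y)
$$
defines an action of $\Z^k$ on $S$. The \emph{stable Ruelle algebra} is
$R_s = S \times_\beta \Z^k$. It is the closed span of the elements $fu_n$,
where $f \in S$ and the $u_n$ are unitary multipliers with
$u_mu_n = u_{m+n}$ and $u_nfu_n^* = \beta^n(f)$. We write the dual action of
$\T^k$ as $\gamma_z(fu_n) = z^{-n}fu_n$. Its fixed-point algebra is $S$.

Now define nonzero elements of $S$ by
$$
e_m(\lm,\nu) = \bigl(\omega_m(\lm)\,\omega_m(\nu)\bigr)^{-1/2}
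\chi_{B_m(\lm,\nu)}.
$$

\begin{lem}\label{rules}
Let $m \in \Z^k$ and $p \in \N^k$.
\begin{itemize}
\item[(a)] $e_m(\lm,\nu)^* = e_m(\nu,\lm)$, and
$e_m(\lm,\nu)e_m(\nu',\eta) = \delta_{\nu,\nu'}\,e_m(\lm,\eta)$ if
$d(\nu) = d(\nu')$.
\item[(b)] $e_m(\lm,\nu) = \sum_{\eta \in s(\lm)\Lm^p}
e_{m+p}(\lm\eta,\nu\eta)$.
\item[(c)] $e_m(\lm,\nu)$ is a linear combination of the
$e_m(\xi\lm,\nu)$ with $\xi \in \Lm^p r(\lm)$.
\item[(d)] $e_m(\lm,\nu) = u_m^*\,e_0(\lm,\nu)\,u_m$.
\item[(e)] The $e_q(\lm,\nu)$ with $q \in \N^k$ and $\lm,\nu \in \Lm^{2q}$
span a dense subspace of $S$.
\end{itemize}
\end{lem}

\begin{proof}
The formula for the adjoint is clear. The value of
$\chi_{B_m(\lm,\nu)}\chi_{B_m(\nu',\eta)}$ at $(x,x')$ is the measure of
$$
\{y : (x,y) \in B_m(\lm,\nu),\ (y,x') \in B_m(\nu',\eta)\}.
$$
When $d(\nu) = d(\nu')$, this set is empty unless $\nu = \nu'$ and
$(x,x') \in B_m(\lm,\eta)$. In that case it is the set in (\ref{mass}), of
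measure $\omega_m(\nu)$. This proves (a). Parts (b) and (c) follow from
(\ref{split}), since $\omega_{m+p}(\lm\eta) = \omega_m(\lm)$. For (d), note
that $\sg^{-m} \times \sg^{-m}$ carries $B_0(\lm,\nu)$ onto $B_m(\lm,\nu)$
and that $\omega_m = t^m\omega_0$; hence
$\beta^{-m}(e_0(\lm,\nu)) = e_m(\lm,\nu)$. Part (e) follows from Lemma
\ref{approx} and (\ref{norm}).
\end{proof}

\section{Morita equivalence}\label{morita}

We now embed $C^*(\Lm)$ in $R_s$ and identify the image. Throughout this
section, (a)--(e) refer to the parts of Lemma \ref{rules}. Put
$$
T_\lm = u_{d(\lm)}^*\,e_0(\lm,s(\lm)) \in R_s, \qquad
P = \sum_{v \in \Lm^0} T_v \in S.
$$
If $s(\lm) = s(\nu)$, then (a) gives
\begin{equation}\label{tt}
T_\lm T_\nu^* = u_{d(\lm)}^*\,e_0(\lm,\nu)\,u_{d(\nu)}.
\end{equation}
By (d), this equals $e_p(\lm,\nu)$ when $\lm,\nu \in \Lm^p$.

\begin{lem}\label{embed}
There is an injective homomorphism $\Phi : C^*(\Lm) \to R_s$ with
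$\Phi(s_\lm) = T_\lm$. It satisfies $\Phi(1) = P$ and
$\Phi \circ \alpha_z = \gamma_z \circ \Phi$.
\end{lem}

\begin{proof}
By (a), the $T_v = e_0(v,v)$ are mutually orthogonal projections and
$T_\lm^*T_\lm = T_{s(\lm)}$. By (\ref{tt}) and (b),
$$
\sum_{\lm \in v\Lm^p} T_\lm T_\lm^* = \sum_{\lm \in v\Lm^p} e_p(\lm,\lm)
= e_0(v,v) = T_v.
$$
If $\lm \in \Lm^p v$ and $\nu \in v\Lm^q$, then (d), (b) and (a) give in turn
$$
T_\lm T_\nu = u_{p+q}^*\,e_{-q}(\lm,v)\,e_0(\nu,s(\nu))
= u_{p+q}^* \sum_{\eta \in v\Lm^q} e_0(\lm\eta,\eta)\,e_0(\nu,s(\nu))
= T_{\lm\nu}.
$$
So the relations (\ref{ck}) hold and $\Phi$ exists. It is equivariant
because $\gamma_z(T_\lm) = z^{d(\lm)}T_\lm$.

The map $\Phi$ sends each matrix unit $s_\lm s_\nu^*$ of $\F_p$ to
$e_p(\lm,\nu) \neq 0$. It is therefore isometric on every $\F_p$, and hence
on $C^*(\Lm)^\alpha$. If $\Phi(b) = 0$, then by equivariance $\Phi$
annihilates $\int_{\T^k} \alpha_z(b^*b)\,dz \in C^*(\Lm)^\alpha$. So this
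integral vanishes, and $b = 0$.
\end{proof}

\begin{thm}\label{main}
Let $\Lm$ be an irreducible $k$-graph with $\Lm^0$ finite. The projection
$P$ is full in $S$ and in $R_s$, and $\Phi$ gives isomorphisms
$$
C^*(\Lm)^\alpha \cong PSP \quad \text{and} \quad C^*(\Lm) \cong PR_sP.
$$
Consequently $S$ is strongly Morita equivalent to $C^*(\Lm)^\alpha$, and
$R_s$ is strongly Morita equivalent to $C^*(\Lm)$.
\end{thm}

\begin{proof}
Given $e_p(\lm,\nu)$ with $p \in \N^k$, choose $\eta \in \Lm^p s(\lm)$. Then
$e_p(\eta,\eta) = T_\eta T_\eta^* \le P$, and
$$
e_p(\lm,\nu) = e_p(\lm,\eta)\,e_p(\eta,\eta)\,e_p(\eta,\nu).
$$
By (e), $P$ is full in $S$. Since $S$ generates $R_s$ as an ideal, $P$ is
full in $R_s$ as well.

Let $A$ be the range of $\Phi$. It has unit $P$, so $A \subset PR_sP$. For
$p \in \N^k$, part (c) shows that $P$ is a linear combination of the
$e_0(\xi,s(\xi))$ with $\xi \in \Lm^p$. Hence $u_p^*P$ is a linear
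combination of the $T_\xi$, and lies in $A$. Writing $n \in \Z^k$ as $q-p$
with $p,q \in \N^k$, we get
$$
Pu_nP = (u_q^*P)^*(u_p^*P) \in A.
$$
By (e), (d) and (\ref{tt}), $R_s$ is the closed span of the elements
$u_mT_\lm T_\nu^*u_n$, and
$$
P\,u_mT_\lm T_\nu^*u_n\,P = (Pu_mP)\,T_\lm T_\nu^*\,(Pu_nP) \in A.
$$
Thus $A = PR_sP$. Taking fixed points for $\T^k$ gives
$\Phi(C^*(\Lm)^\alpha) = PSP$.
\end{proof}

This completes the proof of the main result. The same matrix units show
that $R_s$ is stable, with no appeal to simplicity or pure infiniteness.

\begin{pro}\label{stable}
If in addition $\Lm^\Omega$ is infinite, there is an isomorphism
$C^*(\Lm) \otimes \K \cong R_s$ which carries $C^*(\Lm)^\alpha \otimes \K$
onto $S$.
\end{pro}

\begin{proof}
Since $\Lm^\Omega$ is infinite, some vertex is the range of two paths of
degree $\one$. Summing (\ref{pf}) over $v$ gives
$t^\one \sum_v a(v) = \sum_w |w\Lm^\one|\,a(w)$, so $t^\one > 1$. By
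(\ref{pf}) again, $|\Lm^{j\one}v| \to \infty$ for every $v$.

Let $H_v$ be the linear span of the $e_0(\lm,v)$ with $s(\lm) = v$. By (c),
any two of its elements lie in the span of
$\{e_0(\lm,v) : \lm \in \Lm^{j\one}v\}$ for large $j$. So by (a), the
formula $f^*g = \langle f,g \rangle T_v$ defines an inner product on $H_v$
for which each of these sets is orthonormal. Likewise $H_v^*H_w = 0$ for
$v \neq w$. The dimension of $H_v$ is countably infinite, so the
Gram--Schmidt process gives an orthonormal sequence
$f_{v,1},f_{v,2},\ldots$ which spans it. The elements
$V_i = \sum_v f_{v,i}$ of $S$ satisfy $V_i^*V_j = \delta_{i,j}P$. The
projections $Q_N = \sum_{i \le N} V_iV_i^*$ satisfy $Q_Nf = f$ for each
$f \in H_v$ once $N$ is large.

Take $e_q(\lm,\nu)$ as in (e), and write $\lm = \lm'\lm''$ with
$\lm' \in \Lm^q v$. By (b) and (a),
$$
e_q(\lm,\nu) = e_0(\lm',\lm')\,e_q(\lm,\nu)
= e_0(\lm',v)\,e_0(v,\lm')\,e_q(\lm,\nu),
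$$
so $Q_Ne_q(\lm,\nu) = e_q(\lm,\nu)$ for large $N$. Hence $(Q_N)$ is an
approximate unit for $S$, and so for $R_s$. By Theorem \ref{main}, the map
$(b_{ij}) \mapsto \sum_{i,j} V_i\Phi(b_{ij})V_j^*$ is an isomorphism of
$M_N(C^*(\Lm))$ onto $Q_NR_sQ_N$ which carries $M_N(C^*(\Lm)^\alpha)$ onto
$Q_NSQ_N$. Now let $N \to \infty$.
\end{proof}

Recall that $\Lm$ satisfies the \emph{aperiodicity condition} if for each
vertex $v$ there is $x \in \Lm^\Omega$ with $x(0) = v$ whose shifts
$\sg^px$, $p \in \N^k$, are all distinct. A \emph{loop with an entrance} is
a path $\nu$ with $r(\nu) = s(\nu)$ such that some path with the same range
and of degree at most $d(\nu)$ is not an initial segment of $\nu$. We quote
three facts about $C^*(\Lm)$ for irreducible $\Lm$; irreducibility supplies
the cofinality and reachability hypotheses in the references.
\begin{itemize}
\item[(1)] $C^*(\Lm)$ is nuclear and lies in the bootstrap class
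$\mathcal N$ \cite[Theorem 5.5]{kp1}.
\item[(2)] If $\Lm$ satisfies the aperiodicity condition, $C^*(\Lm)$ is
simple \cite[Proposition 4.8]{kp1}.
\item[(3)] If moreover $\Lm$ has a loop with an entrance, $C^*(\Lm)$ is
purely infinite \cite[Proposition 8.8]{si}.
\end{itemize}
We use (3) in place of \cite[Proposition 4.9]{kp1}, which is cited in
\cite{kp2} but has since been corrected (see \cite{err}).

\begin{cor}\label{kirchberg}
Let $\Lm$ be an irreducible $k$-graph with $\Lm^0$ finite. Then $S$ is AF,
and it is simple if $\Lm$ is primitive. The algebra $R_s$ is nuclear and
lies in $\mathcal N$. If $\Lm$ satisfies the aperiodicity condition, then
$R_s$ is simple, stable and purely infinite, and is determined up to
isomorphism by $K_*(R_s) \cong K_*(C^*(\Lm))$.
\end{cor}

\begin{proof}
By (a)--(c), the elements in (e) span finite-dimensional $*$-subalgebras
which increase with $q$; so $S$ is AF. Suppose that
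$v\Lm^qw \neq \varnothing$ for all $v,w$. A nonzero ideal of
$C^*(\Lm)^\alpha$ meets some $\F_p$, so it contains a projection
$s_\lm s_\lm^*$ with $\lm \in \Lm^p$. This projection has a nonzero
component in every summand of $\F_{p+q}$, so the ideal contains $1$. Thus
$C^*(\Lm)^\alpha$ is simple, and by Theorem \ref{main} so is $S$.
Nuclearity, membership of $\mathcal N$ and $K$-theory are invariant under
strong Morita equivalence of separable $C^*$-algebras, so Theorem
\ref{main} and (1) give the corresponding claims about $R_s$.

Under the aperiodicity condition $\Lm^\Omega$ is infinite. Hence
$R_s \cong C^*(\Lm) \otimes \K$, and there are distinct
$\lm,\lm' \in \Lm^\one$ with the same range. By irreducibility $\lm$ extends
to a loop $\lm\eta$, for which $\lm'$ is an entrance. So $R_s$ is simple
and purely infinite by (2) and (3). Finally, by the Kirchberg--Phillips
theorem \cite{ki,ph}, stable, separable, nuclear, simple, purely infinite
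algebras in $\mathcal N$ are classified by their $K$-groups.
\end{proof}

\begin{rem}
Reversing time identifies the unstable relation of $\Lm$ with the stable
relation of the opposite $k$-graph $\Lm^{\rm op}$. So the results of this
section hold for the unstable algebras $U$ and $R_u$ of \cite{kp2}, with
$C^*(\Lm^{\rm op})$ in place of $C^*(\Lm)$.
\end{rem}

\section{Equivalence of groupoids}\label{groupoids}

It remains to check the assertions about groupoids in
\cite[Theorems 5.3 and 5.6]{kp2}. For these $\Lm$ need only satisfy
\ref{star}. The equivalences are those of Kumjian and Pask, which we present
by the standard device of a linking groupoid.

Let $W = \Lm^\Delta \sqcup \Lm^\Omega$, and extend $\pi$ to a continuous
open surjection $W \to \Lm^\Omega$ by the identity on $\Lm^\Omega$. For
$p,q \in \N^k$ consider the closed subset
$$
L_{p,q} = \{(x,p-q,y) : \sg^p\pi(x) = \sg^q\pi(y)\}
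$$
of $W \times \Z^k \times W$. As in (\ref{tails}), it is open in
$L_{p+\ell,q+\ell}$ for $\ell \in \N^k$. Give $L = \bigcup_{p,q} L_{p,q}$
the inductive limit topology and the product
$(x,m,y)(y,n,y') = (x,m+n,y')$. Since $L_{p,q}L_{q,\ell} \subset L_{p,\ell}$,
this is a locally compact Hausdorff groupoid. Its range and source maps are
open, because each $L_{p,q}$ is a fibre product of two open surjections.

The part of $L$ over $\Lm^\Omega$ is the path groupoid $\mathcal G_\Lm$ of
\cite{kp1}. We write $\Gamma_\Lm$ for its subgroupoid on which the middle
coordinate is $0$. The part of $L$ over $\Lm^\Delta$ is the semidirect
product $G_s \times \Z^k$, under the map $((x,y),n) \mapsto (x,n,\sg^ny)$.
Indeed, this map carries $G_{s,p} \times \{p-q\}$ homeomorphically onto the
part of $L_{p,q}$ over $\Lm^\Delta$. Let $Z$ be the set of elements of $L$
with range in $\Lm^\Delta$ and source in $\Lm^\Omega$, and let $Z_0$ consist
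of those with middle coordinate $0$. The map
$(x,n,y) \mapsto (x,(\pi(x),n,y))$ identifies these with the spaces
$\Lm^\Delta \star \mathcal G_\Lm$ and $\Lm^\Delta \star \Gamma_\Lm$ of
\cite{kp2}.

\begin{pro}
In the sense of \cite[Definition 2.1]{mrw}, $Z$ is a
$(G_s \times \Z^k,\mathcal G_\Lm)$-equivalence and $Z_0$ is a
$(G_s,\Gamma_\Lm)$-equivalence. The groupoid $G_s$ is amenable.
\end{pro}

\begin{proof}
Multiplication in $L$ gives commuting left and right actions on the open
set $Z$. The maps $r : Z \to \Lm^\Delta$ and $s : Z \to \Lm^\Omega$ are
open, and they are onto because $(x,0,\pi(x)) \in Z$. The map
$(g,\zeta) \mapsto (g\zeta,\zeta)$ is a homeomorphism onto the closed set
of pairs in $Z \times Z$ with a common source, with inverse
$(\zeta',\zeta) \mapsto (\zeta'\zeta^{-1},\zeta)$. So the left action is
free and proper, and its orbits are the fibres of $s$. Symmetrically, the
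right action is free and proper, and its orbits are the fibres of $r$. These
are the axioms for an equivalence. The same argument applies to $Z_0$.

Fixing one past for each vertex gives a continuous section $\iota$ of
$\pi : \Lm^\Delta \to \Lm^\Omega$. Put
$\kappa_j = \sg^{-j\one} \circ \iota \circ \pi \circ \sg^{j\one}$. Then
$x \sim_{j\one} \kappa_j(x)$, and $\kappa_j$ is constant on
$\sim_{j\one}$-classes. The point masses at $(x,\kappa_j(x))$ therefore
form a continuous system of probability measures on the range fibres of
$G_s$ which is invariant under $G_{s,j\one}$. Every compact subset of $G_s$
lies in $G_{s,j\one}$ for large $j$. So these systems form an approximate
invariant continuous mean, and $G_s$ is amenable in the sense of
\cite[\S 2.2]{ar}.
\end{proof}

\end{document}
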